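\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bP}{\mathbf P}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Mixed-norm estimates via single tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Benea and Muscalu on mixed-norm and multiple vector-valued estimates for multilinear multipliers in $\R^d$ that are singular along a nondegenerate subspace. Their whole range is covered, including $L^\infty$ inputs and quasi-Banach targets.

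The scalar part of the argument selects only single tiles. It needs neither a size lemma nor restricted-type interpolation. The norms are then inserted one variable at a time, by one inequality for a positive maximal operator, with no helicoidal induction and no weights.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns multilinear multipliers that are singular along a subspace. Muscalu, Tao and Thiele \cite{MTT} studied them as a common framework for the Coifman--Meyer operators and for the bilinear Hilbert transform, whose boundedness is due to Lacey and Thiele \cite{LT1,LT2}. Benea and Muscalu \cite{BM} later proved that in $\R^d$ these operators are bounded on iterated Lebesgue spaces, in which every spatial variable and every auxiliary parameter has its own exponent. Our purpose is to give a simpler proof of their theorem.

The proof in \cite{BM} has two layers. The first is a local estimate for restricted-type functions. It comes from iterating the size lemma, which selects trees of large $\ell^2$ mass in a carefully arranged order. The second is the helicoidal method: one induction on the number of parameters and another on the pattern of the spatial exponents, each passing through restricted-type, sparse and weak-type estimates.

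The shortest alternative known to us keeps the first layer, converts it into a sparse bound as in \cite{BMsparse}, and continues with weighted estimates and multilinear extrapolation \cite{Ni,LMMOV}. For the parameters alone, extrapolation can be replaced by the results of \cite{CDO2,LN}. Tree selection is also the basis of recent work on these multipliers, such as \cite{DP,Va}.

We simplify both layers.
\begin{itemize}[leftmargin=15pt]
\item The only objects selected are single tiles with a large coefficient, taken in order of decreasing scale. There are no $\ell^2$ sizes and no ordering of frequencies, so the dimension plays no role. This is possible because a Bessel inequality holds for \emph{any} prescribed family of trees, once a few tiles have been counted separately (Lemma \ref{lem:forest}).
\item Cutting each function at one height gives the local estimate directly in terms of $L^s$ averages. Restricted-type functions do not appear.
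\item After taking an $n$-th root, a single scalar inequality is all we need to know about the operator (Theorem \ref{thm:sparse}). Parameters and spatial variables are then handled by the same Lemma \ref{lem:step}.
\end{itemize}

We now fix the setting. Let $d,n\ge1$ and $0\le k<\frac{n+1}2$, and write $N=n+1$. Let $\Gamma\subset\R^{dn}$ be a subspace of dimension $kd$ for which
\[
\tilde\Gamma=\{(\xi_1,\dots,\xi_N):(\xi_1,\dots,\xi_n)\in\Gamma,\ \xi_1+\dots+\xi_N=0\}
\]
is a graph over every choice of $k$ of the variables $\xi_j\in\R^d$. Suppose that
\begin{equation}\label{eq:symbol}
|\partial^\beta m_k(\xi)|\lesssim\dist(\xi,\Gamma)^{-|\beta|},\qquad|\beta|\le20d^2n,
\end{equation}
and define, for Schwartz functions,
\[
T_k(f_1,\dots,f_n)(x)=\int_{\R^{dn}}m_k(\xi)\prod_{j=1}^n\hat f_j(\xi_j)e^{2\pi ix\cdot\xi_j}\,d\xi .
\]

\begin{definition}\label{def:local}
Let $\alpha_1,\dots,\alpha_N\in[0,\frac12)$ have sum $k$. We call $(p_1,\dots,p_n,p)$ an \emph{$\alpha$-local H\"older tuple} if
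\[
\frac1p=\sum_{j=1}^n\frac1{p_j},\qquad0\le\frac1{p_j}<1-\alpha_j\quad(1\le j\le n),\qquad\frac1p>\alpha_N .
\]
\end{definition}

With $p=p_{n+1}'$, these are the $(1-\alpha_1,\dots,1-\alpha_{n+1})$-local H\"older tuples of \cite{BM}. Every $\alpha$ in the set $\Xi_{n,k}$ of that paper is allowed, and $k=0$ is included with $\alpha=0$. Note that $\frac1n<p<\infty$.

Let $\cW=\cW_1\times\dots\times\cW_m$, $m\ge0$, be a product of $\sigma$-finite measure spaces. List the variables of $\R^d\times\cW$ as $(z_1,\dots,z_{d+m})=(x_1,\dots,x_d,w_1,\dots,w_m)$. For $\vec p=(p^1,\dots,p^{d+m})$, let $L^{\vec p}$ be the space of measurable functions for which
\[
\|f\|_{\vec p}=\big\|\cdots\|f\|_{L^{p^{d+m}}_{z_{d+m}}}\cdots\big\|_{L^{p^1}_{z_1}}
\]
is finite. The operator $T_k$ acts in $x$, for each fixed $w$. The main result is \cite[Theorem 2]{BM}.

\begin{theorem}\label{thm:main}
Fix $\alpha$, and suppose that $(p_1^v,\dots,p_n^v,p^v)$ is an $\alpha$-local H\"older tuple for every $1\le v\le d+m$. Then
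\[
\|T_k(f_1,\dots,f_n)\|_{\vec p}\lesssim\prod_{j=1}^n\|f_j\|_{\vec p_j}
\]
for all $f_j\in L^{\vec p_j}$ that are Schwartz functions of $x$. Moreover, $T_k$ extends to a bounded $n$-linear operator from $L^{\vec p_1}\times\dots\times L^{\vec p_n}$ to $L^{\vec p}$, even when some $p_j^v$ are infinite.
\end{theorem}

The proof does not see the order of the variables, so it also gives \cite[Theorem 3]{BM}.

\begin{theorem}\label{thm:compound}
Theorem \ref{thm:main} remains true if $z_1,\dots,z_{d+m}$ lists the spatial variables and the parameters in any other order.
\end{theorem}

Several of our ingredients are borrowed. The discretization and the two lacunary indices come from \cite{MTT}, and so does the idea of lowering the rank by selecting single tiles. Lemma \ref{lem:orth} is the almost orthogonality argument of Lacey and Thiele, and Lemma \ref{lem:one} is the usual John--Nirenberg estimate for one tree. Selecting maximal tiles first and proving orthogonality between trees afterwards is the scheme of Fefferman \cite{Fe}. Counts like Lemma \ref{lem:count} are familiar in multi-frequency analysis since Bourgain \cite{Bo}. Local estimates in terms of $L^s$ averages, and the sparse bounds they imply, appear in \cite{CDO1,BMsparse}. Finally, Lemma \ref{lem:step} is a version of an inequality of Culiuc, Di Plinio and Ou \cite{CDO2} and of Lorist and Nieraeth \cite{LN}, and taking a small power to reach quasi-Banach exponents is done in \cite{BMsparse,LN}.

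Our contribution is Lemma \ref{lem:forest}, its use in place of the size lemma, and the resulting direct path to mixed norms. All the ingredients just listed are proved below. We quote only the classical facts at the start of Section \ref{sec:glossary}.

Section \ref{sec:operator} is about the scalar operator. We discretize it in Section \ref{sec:glossary}, estimate the coefficients of one function in Section \ref{sec:one}, and prove the local and sparse estimates in Sections \ref{sec:local} and \ref{sec:sparse}. Section \ref{sec:max} treats the maximal operator and completes the proof of both theorems.

\section{An analysis of the operator $T_k$}\label{sec:operator}

\subsection{A short glossary}\label{sec:glossary}

Besides Khintchine's inequality, we use the following facts. For the first three see \cite{St}, and for the last see \cite{BP}.
\begin{itemize}[leftmargin=15pt]
\item The Hardy--Littlewood maximal operator $M$ is of weak type $(1,1)$ and is bounded on $L^r$ for $1<r\le\infty$.
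\item (Marcinkiewicz) If a sublinear operator $U$ maps $L^1(\sigma)$ to $L^{1,\infty}$ with norm $A$, and $L^\infty(\sigma)$ to $L^\infty$ with norm $B$, then $\|Uu\|_r^r\lesssim_rAB^{r-1}\int|u|^r\,d\sigma$ for $1<r<\infty$.
\item (Calder\'on--Zygmund) A bounded operator from $L^2(\R^d)$ to $L^2(\R^d;\ell^2)$ whose kernel satisfies $\|\nabla_y\kappa(x,y)\|_{\ell^2}\lesssim|x-y|^{-d-1}$ is of weak type $(1,1)$.
\item If all exponents lie in $(1,\infty)$, then $L^{\vec r}$ is a Banach space, it is normed by the space with the conjugate exponents, and dominated convergence holds in it.
\end{itemize}

Choose $2<q_j<\infty$ with $1/q_j$ slightly larger than $\alpha_j$, and put $s_j=q_j'\in(1,2)$. By Definition \ref{def:local} we can arrange that, for every $v$,
\begin{equation}\label{eq:exponents}
\sum_{j=1}^N\frac1{q_j}>k,\qquad s_j<p_j^v\quad(1\le j\le n),\qquad p^v<q_N .
\end{equation}
Implicit constants depend only on $d$, $n$, $\Gamma$, the exponents and the constants in \eqref{eq:symbol}.

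All cubes are dyadic. We write $|\cdot|$ for the maximum norm of a vector, while $\dist$ is Euclidean. For a cube $I\subset\R^e$, $e\le d$, with center $c$ and side length $\ell(I)$, put
\[
\chi_I(x)=\prod_{i=1}^e\Big(1+\frac{(x_i-c_i)^2}{\ell(I)^2}\Big)^{-4d},\qquad\av f_I=\frac1{|I|}\int|f|\chi_I .
\]
If one average of $f$ is finite, then all are. We have $\int\chi_I\le|I|$ and $\av f_I\lesssim\inf_IMf$, as well as
\[
\chi_I\lesssim\chi_J\quad\text{if }I\subset J,\qquad\qquad\int\chi_I\chi_{I'}\lesssim\int_{I'}\chi_I\quad\text{if }\ell(I')\le\ell(I).
\]
Since $1/\chi_I$ is a polynomial, division by $\chi_I$ does not enlarge the \emph{spectrum} of a function, that is, the support of its Fourier transform.

\begin{definition}
A \emph{tile} is a pair $P=(I_P,\nu)$, with $I_P$ a cube in $\R^d$ and $\nu\in\Z^d$. We write
\[
\ell(P)=\ell(I_P),\qquad\xi_P=\nu/\ell(P),\qquad\delta(P,\xi)=\ell(P)\,|\xi-\xi_P| .
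\]
A \emph{wave packet} on $P$ is a function $\phi$ with $|\phi|\le\chi_{I_P}^2$ and spectrum in $\{\xi:\delta(P,\xi)\le N\}$. The \emph{coefficient} of $f$ on $P$ is
\[
a_f(P)=\sup_\phi\frac1{|I_P|}\Big|\int f\bar\phi\,\Big|,
\]
the supremum being over all wave packets on $P$.
\end{definition}

The coefficient is sublinear in $f$, and $a_f(P)\le\av f_{I_P}\le\av{|f|^s}_{I_P}^{1/s}$ for $s\ge1$.

\begin{definition}
Let $C_0=8dN^3$. A \emph{multi-tile} is a tuple $\bP=(P_1,\dots,P_N)$ of tiles $P_j=(I_{\bP},\nu_j)$ with a common cube, such that
\[
\nu_1+\dots+\nu_N=0,\qquad C_0\le\dist\big((\nu_1,\dots,\nu_n),\Gamma\big)\le9C_0 .
\]
\end{definition}

The next lemma contains all the geometry that we need. It is symmetric in the $N$ indices.

\begin{lemma}\label{lem:geometry}
There is a constant $K\ge8N$ such that, for every multi-tile $\bP$ and every $\gamma\in\tilde\Gamma$:
\begin{enumerate}[label=\textup{(\roman*)}]
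\item $\delta(P_j,\gamma_j)\ge8N$ for at least two indices $j$;
\item if $\delta(P_i,\gamma_i)\le4N$ for $k$ indices $i$, then $\delta(P_j,\gamma_j)\le K$ for all $j$;
\item any $k$ of the vectors $\nu_i$ determine the others up to $O(1)$ choices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=\ell(I_{\bP})$. One of the vectors $\nu_j-\ell\gamma_j$ has norm at least $C_0/\sqrt{dn}$. These vectors sum to zero, so another has norm at least $C_0/(n\sqrt{dn})\ge8N$. This is (i). For (ii) and (iii), note that $(\nu_1,\dots,\nu_N)$ lies within $O(1)$ of $\tilde\Gamma$, and that a point of $\tilde\Gamma$ is a linear function of any $k$ of its components.
\end{proof}

\begin{lemma}[Discretization]\label{lem:discrete}
There are $n$-linear operators $T_{\bP}$, defined on functions with finite averages, such that $T_k=\sum_{\bP}T_{\bP}$ on Schwartz functions, with absolute convergence at every point. For every cube $S\supset I_{\bP}$ they satisfy
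\begin{equation}\label{eq:packet}
\Big|\int T_{\bP}(f_1,\dots,f_n)\,f_N\,\chi_S^{1-n}\Big|\lesssim|I_{\bP}|\prod_{j=1}^Na_{f_j}(P_j).
\end{equation}
\end{lemma}

\begin{proof}
Take smooth $\vartheta,\psi\ge0$, supported in $[2,8]$ and $[-1,1]^d$ respectively, with $\sum_{\ell\in2^\Z}\vartheta(\ell t)=1$ for $t>0$ and $\sum_{\nu\in\Z^d}\psi(\cdot-\nu)=1$. Off the null set $\Gamma$, the symbol $m_k$ is the sum of the symbols
\[
m_k(\xi)\,\vartheta\big(\ell\dist(\xi,\Gamma)/C_0\big)\prod_{j=1}^n\psi(\ell\xi_j-\nu_j).
\]
Such a symbol vanishes unless $C_0\le\dist(\nu,\Gamma)\le9C_0$. By \eqref{eq:symbol}, its operator has the form
\[
T_{\ell,\nu}(f_1,\dots,f_n)(x)=\int\kappa(y)\prod_{j=1}^nf_j(x-y_j)\,dy,\qquad|\kappa(y)|\lesssim\prod_{j=1}^n\ell^{-d}\Big(1+\frac{|y_j|}\ell\Big)^{-20d^2}.
\]
Let $\eta$ be a Schwartz function with spectrum in $(-1,1)^d$ and integral one, so that its integer translates sum to one. If $\bP$ has frequencies $\nu_j$ and a cube $I$ of side $\ell$ and center $c$, put $T_{\bP}=\eta((\cdot-c)/\ell)\,T_{\ell,\nu}$. Then $T_k=\sum_{\bP}T_{\bP}$ as claimed.

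In $T_{\ell,\nu}$ we may replace $f_j$ by $f_j*\varphi_j$, where $\hat\varphi_j(\xi)=\tilde\psi(\ell\xi-\nu_j)$ and $\tilde\psi$ is a bump supported in $[-2,2]^d$ and equal to one on $[-1,1]^d$. The function $\overline{\varphi_j(z-\cdot)}$ is $O(|I|^{-1}\chi_I(z)^{-2})$ times a wave packet on $P_j$. Hence
\[
|f_j*\varphi_j(x-y_j)|\lesssim a_{f_j}(P_j)\,\chi_I(x-y_j)^{-2}\lesssim a_{f_j}(P_j)\,\chi_I(x)^{-2}\big(1+|y_j|/\ell\big)^{16d^2}.
\]
Integrating against $\kappa$ and using the decay of $\eta$, we get
\[
|T_{\bP}(f_1,\dots,f_n)|\lesssim\chi_I^{n+1}\prod_{j=1}^na_{f_j}(P_j).
\]
The spectrum of this function lies in $\{|\ell\xi+\nu_N|\le N\}$; this is clear for Schwartz inputs and follows in general by approximation in $L^1(\chi_I)$. So the conjugate of $\chi_S^{1-n}T_{\bP}(f_1,\dots,f_n)$ is $O(\prod_{j\le n}a_{f_j}(P_j))$ times a wave packet on $P_N$, which gives \eqref{eq:packet}.
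\end{proof}

\begin{definition}
A \emph{top} is a pair $(J,\gamma)$, with $J$ a cube and $\gamma\in\R^d$. A tile $P$ with $I_P\subset J$ is \emph{covered} by this top if $\delta(P,\gamma)\le4N$, and is \emph{lacunary} for it if $8N\le\delta(P,\gamma)\le K$.
\end{definition}

A given cube carries only $O(1)$ tiles that are covered by, or lacunary for, a given top.

\subsection{Estimates for one function}\label{sec:one}

We need two facts about the coefficients of a function. The large ones can be covered by few tops (Lemma \ref{lem:cover}), and the small ones are square summable over the tiles lacunary for any given tops (Lemma \ref{lem:forest}). Both rest on the following inequality.

\begin{lemma}[Almost orthogonality]\label{lem:orth}
Let $\cP$ be a finite set of tiles with cubes in $J$. Suppose that each $P\in\cP$ is assigned a cube $J_P\supset I_P$, in such a way that for $P,P'\in\cP$
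\begin{equation}\label{eq:sep}
\ell(P')<\ell(P)\ \text{ and }\ \delta(P',\xi_P)\le4N\quad\Longrightarrow\quad I_{P'}\cap J_P=\emptyset .
\end{equation}
Then, for any numbers $0\le c_P\le1$,
\[
\sum_{P\in\cP}c_Pa_f(P)|I_P|\lesssim\|f\chi_J\|_2\Big(\sum_{P\in\cP}c_P^2|I_P|+\sum_{P\in\cP}\int_{\R^d\setminus J_P}\chi_{I_P}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose wave packets with $|I_P|a_f(P)\le2\int f\bar\phi_P$, and put $\psi_P=\phi_P/\chi_J$. Then $|\psi_P|\lesssim\chi_{I_P}$, and the left side is at most $2\|f\chi_J\|_2\|\sum c_P\psi_P\|_2$. We expand the square of the last norm.

If $\ell(P')\le\ell(P)$, then $\int\psi_P\bar\psi_{P'}$ is $O(\int_{I_{P'}}\chi_{I_P})$, and it vanishes unless $\delta(P',\xi_P)\le2N$. By Schur's test, the pairs of equal scale contribute $O(\sum c_P^2|I_P|)$.

Now fix $P$, and consider the tiles $P'$ with $\ell(P')<\ell(P)$ and $\delta(P',\xi_P)\le2N$. Their cubes lie outside $J_P$, and each cube carries $O(1)$ of them. If $P',P''$ are two of them and $\ell(P'')<\ell(P')$, then $\delta(P'',\xi_{P'})\le4N$, so their cubes are disjoint by \eqref{eq:sep}. These tiles therefore contribute $O(\int_{\R^d\setminus J_P}\chi_{I_P})$.
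\end{proof}

Let $1<s<2$, $q=s'$ and $0<\lambda\le1$. Define $A$ by $A^{1-s}=\lambda/2$, and split $f=f^\flat+f^\sharp$ with $f^\flat=f\one_{\{|f|\le A\}}$. Whenever $\av{|f|^s}_I\le1$, we have
\begin{equation}\label{eq:split}
\av{f^\sharp}_I\le\lambda/2,\qquad\|f^\flat\chi_I\|_2^2\le A^{2-s}|I|\lesssim\lambda^{2-q}|I| .
\end{equation}
Lemmas \ref{lem:cover} and \ref{lem:forest} use this splitting, under the hypothesis
\begin{equation}\label{eq:H}
\cP\text{ is finite},\quad I_P\subset J\ \text{ and }\ \av{|f|^s}_{I_P}\le1\ \text{ for }P\in\cP,\quad\av{|f|^s}_J\le1 .\tag{H}
\end{equation}

\begin{lemma}[Covering]\label{lem:cover}
Assume \eqref{eq:H}, and that $a_f(P)\ge\lambda$ for all $P\in\cP$. Then $\cP$ is covered by the tops $(I_P,\xi_P)$, $P\in\cP^*$, of a subset $\cP^*\subset\cP$ with $\sum_{P\in\cP^*}|I_P|\lesssim\lambda^{-q}|J|$.
\end{lemma}

\begin{proof}
Go through $\cP$ in order of decreasing scale, and select a tile unless it is covered by the top of a tile selected earlier. The selected set $\cP^*$ satisfies \eqref{eq:sep} with $J_P=I_P$. By \eqref{eq:split}, $a_{f^\flat}\ge\lambda/2$ on $\cP^*$. Lemma \ref{lem:orth} with $c_P=1$ gives
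\[
\lambda\sum_{\cP^*}|I_P|\lesssim\big(\lambda^{2-q}|J|\big)^{1/2}\Big(\sum_{\cP^*}|I_P|\Big)^{1/2}.\qedhere
\]
\end{proof}

For the second fact we begin with a single top.

\begin{lemma}[One top]\label{lem:one}
Let $\cP$ be a finite set of tiles lacunary for $(J,\gamma)$, with $\av f_{I_P}\le\lambda$ for all $P\in\cP$. Then $\sum_{P\in\cP}a_f(P)^2|I_P|\lesssim\lambda^2|J|$.
\end{lemma}

\begin{proof}
Let $\cQ$ be the set of cubes of tiles in $\cP$. For $L\in\cQ$ put $G_L^2=\sum_{I_P\subset L}a_f(P)^2\one_{I_P}$. With $\phi_P$ chosen as in Lemma \ref{lem:orth}, let $\psi_P=e^{-2\pi i\gamma\cdot x}\phi_P/\chi_L$. This function is $O(\chi_{I_P})$ and has spectrum in the annulus $7N\le\ell(P)|\xi|\le K+N$, so its gradient is $O(\chi_{I_P}/\ell(P))$.

Consider the operator
\[
h\mapsto\Big(\frac{\one_{I_P}}{|I_P|}\int h\bar\psi_P\Big)_{I_P\subset L}.
\]
It is bounded from $L^2$ to $L^2(\ell^2)$: at each scale, replace $h$ by its projection to the annulus, apply Cauchy--Schwarz, and then sum the scales by Plancherel's theorem. The $y$-gradient of its kernel is
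\[
\lesssim\sum_{\ell\in2^\Z}\ell^{-d-1}(1+|x-y|/\ell)^{-8d}\lesssim|x-y|^{-d-1}.
\]
So it is of weak type $(1,1)$. Applying it to $h=e^{-2\pi i\gamma\cdot x}f\chi_L$, for which $\|h\|_1\le\lambda|L|$, we find that $|\{G_L>C\lambda\}|\le|L|/2$ for a large constant $C$.

Let $B=\max_{L\in\cQ}|L|^{-1}\int G_L^2$. Given $L$, consider the maximal $L'\in\cQ$ inside $L$ for which $\sum_{L'\subset I_P\subset L}a_f(P)^2>C^2\lambda^2$. They lie in $\{G_L>C\lambda\}$, and $G_L^2\le C^2\lambda^2\one_L+\sum_{L'}G_{L'}^2$. Hence $B\le C^2\lambda^2+B/2$. Now sum over the maximal cubes of $\cQ$.
\end{proof}

With several tops, orthogonality fails only at the tiles where two of their frequencies come apart. There are few such tiles.

\begin{lemma}\label{lem:count}
Let $\Xi\subset\R^d$ be finite. There are $O(\#\Xi)$ pairs $(\ell,\nu)\in2^\Z\times\Z^d$ for which some $\gamma,\gamma'\in\Xi$ satisfy
\[
|\nu-\ell\gamma|\le K,\qquad|\nu-\ell\gamma'|\le K,\qquad\ell|\gamma-\gamma'|\ge2 .
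\]
\end{lemma}

\begin{proof}
Choose maximal $\ell^{-1}$-separated subsets $\Xi_\ell\subset\Xi$ that increase with $\ell$. Every point of $\Xi$ is at distance less than $1/\ell$ from $\Xi_\ell$. So for a pair as above, $\Xi_\ell$ has two distinct points $\zeta$ with $|\nu-\ell\zeta|\le K+1$. If $2^b>2K+2$, they do not both belong to $\Xi_{2^{-b}\ell}$. Charge the pair to one that does not. A point lies in $\Xi_\ell\setminus\Xi_{2^{-b}\ell}$ for at most $b$ values of $\ell$, and for each of these it is charged by $O(1)$ values of $\nu$.
\end{proof}

\begin{lemma}[Many tops]\label{lem:forest}
Assume \eqref{eq:H}, and that $a_f(P)\le\lambda$ for all $P\in\cP$. Let $(J_t,\gamma_t)$ be any finite family of tops such that each $P\in\cP$ is lacunary for one of them. Then
\[
\sum_{P\in\cP}a_f(P)^2|I_P|\lesssim\lambda^2\Big(\lambda^{-q}|J|+\sum_t|J_t|\Big).
\]
\end{lemma}

\begin{proof}
Write $B=\sum_t|J_t|$, and assign to each $P$ a top $t(P)$ for which it is lacunary. By \eqref{eq:split} and Lemma \ref{lem:one}, applied to each top, $f^\sharp$ contributes $O(\lambda^2B)$. It remains to treat $f^\flat$. Put $c_P=a_{f^\flat}(P)/(2\lambda)\le1$; we must show that $\sum c_P^2|I_P|\lesssim\lambda^{-q}|J|+B$.

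Call $P$ \emph{crowded} if some top has $J_t\supset I_P$ and $\delta(P,\gamma_t)\le5N$. In that case $\ell(P)|\gamma_t-\gamma_{t(P)}|\ge3N$. Apply Lemma \ref{lem:count} to $\Xi=\{\gamma_t:x\in J_t\}$. It shows that each point $x$ lies in the cubes of $O(\sum_t\one_{J_t}(x))$ crowded tiles. Integrating in $x$, we see that the crowded tiles have $\sum|I_P|\lesssim B$, and we may discard them.

Split the other tiles into $O(1)$ classes, in each of which distinct scales differ by a factor of at least $K$. Within a class, \eqref{eq:sep} holds with $J_P=J_{t(P)}$. Indeed, if $\ell(P')<\ell(P)$ and $\delta(P',\xi_P)\le4N$, then
\[
\delta(P',\gamma_{t(P)})\le4N+K\ell(P')/\ell(P)\le5N .
\]
As $P'$ is not crowded, $I_{P'}$ is not contained in the larger cube $J_P$, so the two are disjoint.

The cubes $I\subset J_t$ of side $2^{-r}\ell(J_t)$ satisfy $\sum_I\int_{\R^d\setminus J_t}\chi_I\lesssim2^{-r}|J_t|$. Therefore $\sum_P\int_{\R^d\setminus J_P}\chi_{I_P}\lesssim B$. If $\Sigma$ is the sum of $c_P^2|I_P|$ over a class, Lemma \ref{lem:orth} and \eqref{eq:split} give
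\[
\lambda\Sigma\lesssim\big(\lambda^{2-q}|J|\big)^{1/2}(\Sigma+B)^{1/2},
\]
and hence $\Sigma\lesssim\lambda^{-q}|J|+B$.
\end{proof}

\subsection{The local estimate}\label{sec:local}

We cover the $k$ largest coefficients of each multi-tile by Lemma \ref{lem:cover}. The resulting frequencies determine a point of $\tilde\Gamma$, and Lemma \ref{lem:forest} applies to the two indices that are lacunary for it.

\begin{theorem}\label{thm:local}
Let $\PP$ be a finite set of multi-tiles with cubes in $S$. Suppose that $\av{|f_j|^{s_j}}_I\le1$ for $1\le j\le N$, both for $I=S$ and for all $I=I_{\bP}$ with $\bP\in\PP$. Then
\[
\sum_{\bP\in\PP}|I_{\bP}|\prod_{j=1}^Na_{f_j}(P_j)\lesssim|S| .
\]
\end{theorem}

\begin{proof}
Write $a_j=a_{f_j}(P_j)\le1$. If $k=0$, then by Lemma \ref{lem:geometry} each cube carries $O(1)$ multi-tiles, and each multi-tile has two components lacunary for $(S,0)$. So $\prod_ia_i\le a_j^2$ for one of these, and Lemma \ref{lem:one} finishes the proof.

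Let $k\ge1$. By symmetry, it suffices to treat the multi-tiles with $a_1^{q_1}\ge\dots\ge a_N^{q_N}>0$. Fix dyadic numbers $1\ge\rho_1\ge\dots\ge\rho_k$, and let $\PP_\rho$ consist of those with $\rho_i/2<a_i^{q_i}\le\rho_i$ for $i\le k$. Put $\rho_j=\rho_k$ for $j>k$, and $\lambda_j=\rho_j^{1/q_j}$ for all $j$. On $\PP_\rho$ we have $a_j\le\lambda_j$ for all $j$, and $a_i\ge\lambda_i/2$ for $i\le k$. We claim that
\begin{equation}\label{eq:class}
\sum_{\bP\in\PP_\rho}|I_{\bP}|\prod_{j=1}^Na_j\lesssim\frac{\lambda_1\cdots\lambda_N}{\rho_1\cdots\rho_k}\,|S| .
\end{equation}
The theorem follows from this. Summing first over $\rho_i\ge\rho_k$ for $i<k$ leaves $O\big(\rho_k^{\sum_j1/q_j-k}|S|\big)$, which is summable over $\rho_k\le1$ by \eqref{eq:exponents}.

To prove \eqref{eq:class}, apply Lemma \ref{lem:cover} inside $S$ to the first components, and split $\PP_\rho$ according to a top that covers $P_1$. Inside the cube of each such top do the same with the second components, and continue up to the index $k-1$. Hypothesis \eqref{eq:H} holds at every step, because each top cube is the cube of a multi-tile in $\PP$. This divides $\PP_\rho$ into groups. Each group has a cube $J$ containing all its cubes, and frequencies $\xi_1,\dots,\xi_{k-1}$ with $\delta(P_i,\xi_i)\le4N$. Moreover,
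\begin{equation}\label{eq:groups}
\sum_{\text{groups}}|J|\lesssim\frac{|S|}{\rho_1\cdots\rho_{k-1}} .
\end{equation}
When $k=1$ there is one group, with $J=S$.

Fix a group. By Lemma \ref{lem:cover} its $k$-th components are covered by tops $(J_t,\zeta_t)$ with $\sum_t|J_t|\lesssim|J|/\rho_k$. Let $\gamma^t\in\tilde\Gamma$ be the point whose first $k$ components are $\xi_1,\dots,\xi_{k-1},\zeta_t$. If $P_k$ is covered by $(J_t,\zeta_t)$, then Lemma \ref{lem:geometry} gives two indices $j$ for which $P_j$ is lacunary for $(J_t,\gamma_j^t)$. Both exceed $k$. Let $j(\bP)$ be the one with the larger ratio $a_j/\lambda_j$. For $j=j(\bP)$ we then have
\[
a_1\cdots a_N\le\lambda_1\cdots\lambda_N\,(a_j/\lambda_j)^2 .
\]

For fixed $j>k$, the map $\bP\mapsto P_j$ is $O(1)$-to-one on the group. Indeed, the cube determines $\nu_1,\dots,\nu_{k-1}$ up to $O(1)$ choices, and Lemma \ref{lem:geometry}(iii) applies to the indices $1,\dots,k-1,j$. Since $\lambda_j^{-q_j}=1/\rho_k$, Lemma \ref{lem:forest} with the tops $(J_t,\gamma_j^t)$ yields
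\[
\sum_{j(\bP)=j}(a_j/\lambda_j)^2|I_{\bP}|\lesssim|J|/\rho_k .
\]
Summing over $j$ and using \eqref{eq:groups}, we obtain \eqref{eq:class}.
\end{proof}

\subsection{The sparse estimate}\label{sec:sparse}

Put
\[
\theta_j=\frac1{ns_j}\quad(1\le j\le n),\qquad\theta_N=\frac1{ns_N}+\frac{n-1}n=1-\frac1{nq_N},
\]
and define, for functions on $\R^e$,
\[
\cM(h_1,\dots,h_N)(x)=\sup_{I\ni x}\prod_{j=1}^N\av{h_j}_I^{\theta_j}.
\]
When $e=0$ this means $\prod_j|h_j|^{\theta_j}$.

For a cube $S$ and $\lambda>0$ we have the weak-type bound
\begin{equation}\label{eq:weak}
\Big|\Big\{x\in S:\sup_{x\in I\subset S}\av h_I>\lambda\Big\}\Big|\lesssim\frac1\lambda\int|h|\chi_S .
\end{equation}
To see this, note that $\chi_I/|I|\lesssim\chi_S/|S|$ outside $3S$. So the supremum is $O(M(h\one_{3S})(x)+\av h_S)$, and the maximal theorem applies. The following standard stopping time will be used twice.

\begin{lemma}\label{lem:stop}
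Let $\cQ$ be a finite set of cubes in $\R^e$, and let $h_1,\dots,h_N$ have finite averages. There are a subset $\cS\subset\cQ$ and a partition $\cQ=\bigcup_{S\in\cS}\cQ_S$ such that $I\subset S$ and $\av{h_j}_I\lesssim\av{h_j}_S$ for all $I\in\cQ_S$ and all $j$, and
\begin{equation}\label{eq:sparse}
\sum_{S\in\cS}|S|\prod_{j=1}^N\av{h_j}_S^{\theta_j}\le2\int\cM(h_1,\dots,h_N).
\end{equation}
\end{lemma}

\begin{proof}
Put the maximal cubes of $\cQ$ in $\cS$. For each $S\in\cS$, add as its children the maximal $I\in\cQ$ inside $S$ with $\av{h_j}_I>C\av{h_j}_S$ for some $j$, and repeat. Let $\cQ_S$ consist of the cubes of $\cQ$ that lie in $S$ but in none of its children. If $C$ is large, then by \eqref{eq:weak} the children occupy at most half of $S$. The remaining parts of the cubes $S$ are pairwise disjoint, which gives \eqref{eq:sparse}.
\end{proof}

We can now state the one property of the operator that is used afterwards.

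\begin{theorem}\label{thm:sparse}
Let $F=\sum_{\bP\in\PP}\varepsilon_{\bP}T_{\bP}(f_1,\dots,f_n)$, where $\PP$ is finite and $|\varepsilon_{\bP}|\le1$. Put $h_j=|f_j|^{s_j}$ for $j\le n$, and let $h_N\ge0$. If all $h_j$ have finite averages, then
\[
\int_{\R^d}|F|^{1/n}h_N^{\theta_N}\lesssim\int_{\R^d}\cM(h_1,\dots,h_N).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:stop} to the cubes of $\PP$, and let $F_S$ be the part of the sum with $I_{\bP}\in\cQ_S$. Then $|F|^{1/n}\le\sum_S|F_S|^{1/n}$. By H\"older's inequality,
\[
\int|F_S|^{1/n}h_N^{\theta_N}\le\Big(\int|F_S|\,h_N^{1/s_N}\chi_S^{1-n}\Big)^{1/n}\Big(\int h_N\chi_S\Big)^{(n-1)/n}.
\]
The first integral on the right equals $\int F_Sf_N\chi_S^{1-n}$ for some $f_N$ with $|f_N|^{s_N}=h_N$. By \eqref{eq:packet}, Theorem \ref{thm:local} and homogeneity, it is $O\big(|S|\prod_{j\le N}\av{h_j}_S^{1/s_j}\big)$. So the right side is $O\big(|S|\prod_{j\le N}\av{h_j}_S^{\theta_j}\big)$, and \eqref{eq:sparse} completes the proof.
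\end{proof}

\section{A multilinear maximal operator}\label{sec:max}

It remains to estimate the positive operator $\cM$. Bounding it by a product of linear maximal functions would lose the infinite exponents, because $M$ is unbounded on $L^\infty(\ell^r)$ for $r<\infty$. We keep the supremum joint, and move the norms inside it one at a time.

\subsection{The vector-valued estimate}

\begin{lemma}\label{lem:step}
Let $0\le e\le d$, let $W$ be a $\sigma$-finite measure space, and let $1<r_j\le\infty$ satisfy $\sum_{j=1}^N\theta_j/r_j=1$. For $h_j\ge0$ on $\R^e\times W$, put $H_j(x)=\|h_j(x,\cdot)\|_{L^{r_j}(W)}$. Then
\[
\int_W\int_{\R^e}\cM\big(h_1(\cdot,w),\dots,h_N(\cdot,w)\big)\,dx\,dw\lesssim\int_{\R^e}\cM(H_1,\dots,H_N)\,dx .
\]
\end{lemma}

\begin{proof}
For $e=0$ this is H\"older's inequality. For $e\ge1$ we may assume that the averages of each $H_j$ are positive and finite, since otherwise the left side is zero or the right side is infinite. By monotone convergence, we may restrict the supremum on the left to a finite set $\cQ$ of cubes. Apply Lemma \ref{lem:stop} to $\cQ$ and $H_1,\dots,H_N$, and put $M_Sh=\sup_{I\in\cQ_S}\av h_I\one_I$. We claim that
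\begin{equation}\label{eq:corona}
\|M_Sh_j\|_{L^{r_j}(\R^e\times W)}\lesssim|S|^{1/r_j}\av{H_j}_S .
\end{equation}
The integrand on the left is at most $\sum_S\prod_j(M_Sh_j)^{\theta_j}$. So \eqref{eq:corona}, H\"older's inequality with exponents $r_j/\theta_j$, and \eqref{eq:sparse} prove the lemma.

To prove \eqref{eq:corona}, drop the index $j$. If $r=\infty$, then $h\le H$ almost everywhere, and the claim follows from the stopping condition. Let $r<\infty$ and $d\sigma=H\chi_S\,dx$. The operator $u\mapsto M_S(uH)$ maps $L^\infty(\sigma)$ to $L^\infty$ with norm $O(\av H_S)$, again by the stopping condition. It maps $L^1(\sigma)$ to $L^{1,\infty}$ with norm $O(1)$, by \eqref{eq:weak}. Marcinkiewicz's theorem with $u=h(\cdot,w)/H$, where $0/0=0$, gives for almost every $w$
\[
\int\big(M_Sh(\cdot,w)\big)^r\,dx\lesssim\av H_S^{r-1}\int\Big(\frac{h(\cdot,w)}H\Big)^r\,d\sigma .
\]
After integration in $w$, the right side becomes $\av H_S^{r-1}\sigma(\R^e)=|S|\av H_S^r$.
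\end{proof}

\subsection{The mixed-norm estimate}

A spatial variable becomes a parameter at the cost of a one-dimensional maximal function.

\begin{theorem}\label{thm:max}
List the variables of $\R^d\times\cW$ in any order. If $1<r_j^v\le\infty$ and $\sum_{j=1}^N\theta_j/r_j^v=1$ for every $v$, then
\[
\int_{\cW}\int_{\R^d}\cM(h_1,\dots,h_N)\,dx\,dw\lesssim\prod_{j=1}^N\|h_j\|_{\vec r_j}^{\theta_j}.
\]
\end{theorem}

\begin{proof}
We show that the innermost variable can be removed: the integral increases by at most a constant factor when each $h_j$ is replaced by its norm in that variable. After $d+m$ such steps only the right side is left.

If the variable is a parameter, this is Lemma \ref{lem:step}, with the other parameters held fixed. Otherwise call it $y\in\R$, and call the other remaining spatial variables $x'$. Let $M^y$ be the Hardy--Littlewood operator in $y$. For a cube $I=I'\times I''$ we have $\chi_I=\chi_{I'}\otimes\chi_{I''}$, so $\av h_I\lesssim\av{M^yh(\cdot,y)}_{I'}$ for $y\in I''$. Hence
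\[
\cM(h_1,\dots,h_N)(x',y)\lesssim\cM\big(M^yh_1(\cdot,y),\dots,M^yh_N(\cdot,y)\big)(x'),
\]
where the operator on the right acts in $x'$ only. Apply Lemma \ref{lem:step} with $W=\R$, and then the bound $\|M^yh\|_{L^r_y}\lesssim\|h\|_{L^r_y}$ for $1<r\le\infty$.
\end{proof}

\subsection{The end of the argument}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:compound}]
Let $f_j\in L^{\vec p_j}$, and put
\[
r_j^v=p_j^v/s_j\quad(1\le j\le n),\qquad r_N^v=\theta_N\,(np^v)' .
\]
Here $1<np^v<\infty$. All the $r_j^v$ exceed one by \eqref{eq:exponents}, and
\[
\sum_{j=1}^N\frac{\theta_j}{r_j^v}=\frac1{np^v}+\frac1{(np^v)'}=1 .
\]
Let $g\ge0$ have norm one in the mixed-norm space with exponents $(np^v)'$. Put $h_j=|f_j|^{s_j}$ for $j\le n$ and $h_N=g^{1/\theta_N}$, so that $h_j\in L^{\vec r_j}$ for every $j$. Then $h_j(\cdot,w)$ has finite averages for almost every $w$. This follows from H\"older's inequality against $\chi_I\otimes\one_E$, where $E\subset\cW$ is a product of sets of finite measure.

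Let $F=\sum_{\bP\in\PP}\varepsilon_{\bP}T_{\bP}(f_1,\dots,f_n)$ be any finite sum with $|\varepsilon_{\bP}|\le1$. Theorem \ref{thm:sparse} for each $w$, followed by Theorem \ref{thm:max}, gives
\[
\int_{\cW}\int_{\R^d}|F|^{1/n}g\,dx\,dw\lesssim\prod_{j=1}^N\|h_j\|_{\vec r_j}^{\theta_j}=\prod_{j=1}^n\|f_j\|_{\vec p_j}^{1/n}.
\]
Taking the supremum over $g$, we conclude that
\begin{equation}\label{eq:final}
\|F\|_{\vec p}=\big\||F|^{1/n}\big\|_{n\vec p}^n\lesssim\prod_{j=1}^n\|f_j\|_{\vec p_j}.
\end{equation}

It remains to pass to the full series $\sum_{\bP}T_{\bP}(f_1,\dots,f_n)$. We claim that it converges unconditionally in $L^{\vec p}$, which is complete for the metric $\|F-G\|_{\vec p}^{1/n}$. If it did not, there would be pairwise disjoint finite sets of multi-tiles whose sums $F_1,F_2,\dots$ have $\|F_i\|_{\vec p}\ge c>0$. For independent random signs $\varepsilon_i$, Khintchine's inequality and the triangle inequality in $L^{n\vec p}$ give
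\[
\Big\|\Big(\sum_{i\le i_0}|F_i|^2\Big)^{1/(2n)}\Big\|_{n\vec p}\lesssim\mathbb E\,\Big\|\Big|\sum_{i\le i_0}\varepsilon_iF_i\Big|^{1/n}\Big\|_{n\vec p}.
\]
By \eqref{eq:final} this is bounded uniformly in $i_0$, so $(\sum_i|F_i|^2)^{1/2}\in L^{\vec p}$. Thus $F_i\to0$ almost everywhere, and $\|F_i\|_{\vec p}\to0$ by dominated convergence. This is a contradiction.

The series therefore defines an $n$-linear operator on $L^{\vec p_1}\times\dots\times L^{\vec p_n}$ that obeys the bound \eqref{eq:final}. By Lemma \ref{lem:discrete}, it agrees with $T_k$ on inputs that are Schwartz functions of $x$.
\end{proof}

\end{document}
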